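\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}

\begin{document}

\title[Boundedness of non-local operators by the heat equation]{An elementary proof of the boundedness of non-local operators with spatially dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the theorem of Dong, Jung, and Kim that the operator
\[
\cL^a u(x)=\int_{\bR^d} \left(u(x+y)-u(x)-\chi_\alpha(y)\big(\nabla u(x),y\big)\right) a(x,y)\frac{dy}{|y|^{d+\alpha}}
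\]
maps $H_{p,w}^\alpha(\bR^d)$ continuously into $L_{p,w}(\bR^d)$ for every $p\in(1,\infty)$ and $w\in A_p$, if $a$ is bounded, measurable in $y$, and H\"older continuous in $x$. The proof uses calculus for the heat equation and the scalar weighted maximal function theorem. It needs no frequency decomposition and quotes no singular integral, Littlewood--Paley, or vector-valued inequality. It also covers square-Dini coefficients, with a constant that stays bounded as $\alpha\nearrow2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the non-local operators
\begin{equation}\label{op}
\cL^a u(x)=\int_{\bR^d}\left(u(x+y)-u(x)-\chi_\alpha(y)\big(\nabla u(x),y\big)\right) a(x,y)\frac{dy}{|y|^{d+\alpha}}
\end{equation}
of order $\alpha\in(0,2)$. Here $\chi_\alpha=1_{\alpha>1}+1_{\alpha=1}1_{B_1}$, and the coefficient $a$ is bounded and only measurable in $y$. An $L_p$-theory for the equations $u_t-\cL^au=f$ and $\cL^au=f$ starts from the inequality
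\begin{equation}\label{goal}
\|\cL^a u\|_{L_{p,w}(\bR^d)}\le N\|u\|_{H^\alpha_{p,w}(\bR^d)}.
\end{equation}
Dong, Jung, and Kim \cite[Theorem 2.3]{DJK23} proved \eqref{goal} for all $p\in(1,\infty)$ and all Muckenhoupt weights $w\in A_p$ when $a$ is H\"older continuous in $x$, and they controlled the dependence of $N$ on $\alpha$. Our purpose is to give a simpler proof of this theorem, including the statement about the constant. We do not revisit its applications to solvability.

For a differential operator with bounded coefficients, the analogue of \eqref{goal} is trivial. For $\cL^a$, it depends on cancellation in the integral even when $a=a(y)$. Without weights, that case was treated by Ba\~nuelos and Bogdan \cite{BB07} for symmetric $a$ and by Dong and Kim \cite{DK12} in general. Mikulevi\v{c}ius and Pragarauskas \cite{MP14} allowed H\"older dependence on $x$ for large $p$. The proof in \cite{DJK23} first settles the weighted case $a=a(y)$ by Calder\'on--Zygmund theory. It then writes the localized coefficient as a Riesz potential in $x$, extrapolates from large $p$, and concludes with a partition of unity and commutator estimates. Starting from the same result for $a=a(y)$, Ryu \cite{Ryu26} weakened H\"older continuity to Dini continuity. For kernels associated with Bernstein functions, see \cite{CKP26}.

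The simplest earlier proof that we know, and the work closest to ours, is in a second paper of Dong, Jung, and Kim \cite{DJK26}. They prove \eqref{goal} under a square-Dini condition, which they show to be sharp, without tracking the dependence on $\alpha$. They decompose $u$ into Littlewood--Paley pieces and bound the action of the operator on each piece by a maximal function. For each piece, the coefficient is split into low and high frequencies. The resulting series are summed by the weighted Littlewood--Paley inequality \cite{Kur80}, its converse for frequency-localized functions, and the weighted vector-valued maximal inequality \cite{AJ81}.

In this paper, neither the frequency decompositions nor these three inequalities are needed. The only theorem on weights that we quote is the boundedness of the scalar maximal operator $\cM$ on $L_{p,w}$. All $p$ and $w$ are treated at once, and the cases $\alpha<1$, $\alpha=1$, and $\alpha>1$ differ only in one application of Taylor's formula. Square-Dini coefficients require no additional work, so we state Theorem \ref{main} for them.

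The idea is as follows. We pair $\cL^au$ with a function $g$ and express $u$ through the heat extension $P_tf$ of $f=(1-\Delta)^{\alpha/2}u$. One integration by parts bounds the main part of the pairing by an integral of $|\nabla P_tg(x)|\,|\nabla P_tf(x')|$ against an approximate identity in $x-x'$. We then choose majorants $\phi\ge|f|$ and $\psi\ge|g|$ with $\cM\phi\le A\phi$ and $\cM\psi\le A\psi$. Averaging increases such functions by at most a constant factor. Young's inequality therefore removes the approximate identity, and with it all the non-locality. What is left is the estimate
\[
\int_0^\infty\int_{\bR^d}|\nabla P_tf|^2\,\frac{P_t\psi}{P_t\phi}\,dx\,dt\le N\int_{\bR^d}\phi\psi\,dx,
\]
which follows by applying $\Delta-\partial_t$ to a single explicit function.

The devices that we combine have well-known sources. The majorants come from the iteration of Rubio de Francia \cite{RdF84}, applied on both sides of the pairing as in the proof of the extrapolation theorem in \cite{CMP11}. The last displayed estimate is a form of the weighted Littlewood--Paley inequality. Proving such inequalities by the chain rule goes back at least to Stein \cite[Chapter IV]{Ste70}, and our proof is a simple instance of the Bellman function method for heat extensions of Petermichl and Volberg \cite{PV02}. Bilinear semigroup representations of non-local operators appear in \cite{BB07}. Finally, Lemma \ref{kernel} is a standard type of kernel bound, and it plays the role of the pointwise estimate for one piece in \cite{DJK26}.

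Section \ref{sec_main} contains the notation and the statements. In Section \ref{sec_aux} we construct the majorants and prove the estimate for heat extensions. In Section \ref{sec_kernel} we apply an operator with $a=a(y)$ to the heat kernel. The theorem is proved in Section \ref{sec_proof}.

\section{Notation and main results}\label{sec_main}

All functions are real valued. We write $B_R(x)$ for the open ball with center $x$ and radius $R$, $B_R=B_R(0)$, and $\cS$ for the Schwartz space on $\bR^d$. Integrals without a specified domain are over $\bR^d$. The letter $N$ stands for a constant, not always the same, which depends only on the indicated parameters. We set
\[
\nabla_y^\alpha u(x)=u(x+y)-u(x)-\chi_\alpha(y)\big(\nabla u(x),y\big),
\qquad
\cM v(x)=\sup_{R>0}\frac1{|B_R|}\int_{B_R(x)}|v|\,dy.
\]
The heat kernel and the heat semigroup are
\[
h_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)},\qquad P_tv=h_t*v,\qquad t>0.
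\]

Let $1<p<\infty$ and $p'=p/(p-1)$. For a weight $w$, put $w'=w^{-1/(p-1)}$. Then $w\in A_p$ means that
\[
[w]_{A_p}:=\sup_{B}\left(\frac1{|B|}\int_Bw\,dx\right)\left(\frac1{|B|}\int_Bw'\,dx\right)^{p-1}<\infty,
\]
where $B$ ranges over all balls. In this case $w'\in A_{p'}$ and $[w']_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$. We write $L_{p,w}=L_p(\bR^d,w\,dx)$. The space $H^\alpha_{p,w}$ consists of those $u\in L_{p,w}$ for which
\[
\|u\|_{H^\alpha_{p,w}}:=\|(1-\Delta)^{\alpha/2}u\|_{L_{p,w}}<\infty .
\]
Since $\cS$ is dense in $L_{p,w}$ and $(1-\Delta)^{\alpha/2}$ is a bijection of $\cS$, the space $\cS$ is dense in $H^\alpha_{p,w}$. As usual, $\cL^a$ is given by \eqref{op} on $\cS$ and is extended to $H^\alpha_{p,w}$ by continuity.

\begin{assumption}\label{ass}
The coefficient $a(x,y)$ is measurable in $y$ and has the following properties.
\begin{enumerate}
\item[(i)] $|a(x,y)|\le(2-\alpha)K_1$ for a constant $K_1>0$ and all $x,y\in\bR^d$.
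\item[(ii)] $|a(x_1,y)-a(x_2,y)|\le(2-\alpha)\,\omega(|x_1-x_2|)$ for all $x_1,x_2,y\in\bR^d$, where $\omega\ge0$ is nondecreasing and
\[
[\omega]:=\left(\int_0^1\omega(\tau)^2\,\frac{d\tau}{\tau}\right)^{1/2}<\infty.
\]
\item[(iii)] In the case $\alpha=1$,
\[
\int_{r\le|y|\le R}y\,a(x,y)\frac{dy}{|y|^{d+1}}=0\qquad\text{for all }x\in\bR^d,\ 0<r<R.
\]
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem_ass}
In \cite[Assumption 2.1]{DJK23}, $a$ is also bounded below by a positive constant, and $\omega$ satisfies the H\"older-type condition $\int_0^1\omega(\tau)\tau^{-1-\beta}\,d\tau<\infty$ for some $\beta\in(0,1)$. That assumption implies ours, because
\[
[\omega]^2\le\omega(1)\int_0^1\omega(\tau)\tau^{-1-\beta}\,d\tau.
\]
Condition (ii) is the square-Dini condition of \cite{DJK26}.
\end{remark}

To record the dependence on the order, we put
\[
\kappa_\alpha=\frac1{\alpha^2|1-\alpha|}\quad\text{for }\alpha\ne1,\qquad\kappa_1=1.
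\]

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$, $p\in(1,\infty)$, and $w\in A_p$. Under Assumption \ref{ass}, every $u\in H^\alpha_{p,w}$ satisfies
\[
\|\cL^au\|_{L_{p,w}}\le N\kappa_\alpha\big(K_1+[\omega]\big)\|u\|_{H^\alpha_{p,w}},
\]
where $N=N(d,p,[w]_{A_p})$.
\end{theorem}

\begin{remark}
The factor $\kappa_\alpha$ is at most $\alpha_0^{-2}(1-\alpha_1)^{-1}$ for $0<\alpha_0\le\alpha\le\alpha_1<1$, and at most $(\alpha_0-1)^{-1}$ for $1<\alpha_0\le\alpha<2$. By Remark \ref{rem_ass}, Theorem \ref{main} thus contains \cite[Theorem 2.3]{DJK23}, with both of its uniformity assertions.
\end{remark}

Applying the theorem at each fixed time $s$ and integrating, we recover the parabolic statement \cite[Corollary 2.5]{DJK23}.

\begin{corollary}
Let $\alpha$, $p$, and $w$ be as in Theorem \ref{main}, let $q\in(1,\infty)$, and let $w_1$ be a weight on $(0,T)$. Suppose that $a=a(s,x,y)$ is measurable and satisfies Assumption \ref{ass} for each $s\in(0,T)$, with the same $K_1$ and $\omega$. Then
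\[
\int_0^T\|u_s-\cL^au\|_{L_{p,w}}^q\,w_1\,ds\le N\int_0^T\Big(\|u_s\|_{L_{p,w}}^q+\|u\|_{H^\alpha_{p,w}}^q\Big)w_1\,ds
\]
for all $u$ for which the right-hand side is finite, where $N$ depends only on $d$, $p$, $q$, $[w]_{A_p}$, and an upper bound for $\kappa_\alpha(K_1+[\omega])$.
\end{corollary}

\section{Auxiliary results}\label{sec_aux}

We use two classical facts about $\cM$. The first is Muckenhoupt's theorem \cite{Muc72}: for $1<p<\infty$ and $w\in A_p$,
\begin{equation}\label{muck}
\|\cM v\|_{L_{p,w}}\le N(d,p,[w]_{A_p})\|v\|_{L_{p,w}}.
\end{equation}
The second is that a radial nonincreasing function $\rho\ge0$, being a superposition of indicator functions of balls centered at the origin, satisfies
\begin{equation}\label{radial}
\rho*|v|\le\|\rho\|_{L_1}\cM v.
\end{equation}
In particular, $P_t|v|\le\cM v$.

The first lemma is the iteration of Rubio de Francia.

\begin{lemma}\label{majorant}
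Let $1<p<\infty$ and $w\in A_p$. There is a constant $A=A(d,p,[w]_{A_p})$ such that, for each bounded $f$ with $\|f\|_{L_{p,w}}=1$, some bounded positive function $\phi$ satisfies
\[
|f|\le\phi,\qquad\cM\phi\le A\phi,\qquad\|\phi\|_{L_{p,w}}\le2.
\]
\end{lemma}

\begin{proof}
By \eqref{muck}, we can choose $A\ge2$ so that the norm of $\cM$ on $L_{p,w}$ is at most $A/2$. Let $\phi=\sum_{j\ge0}A^{-j}\cM^j|f|$, where $\cM^j$ is the $j$th iterate of $\cM$. Then $|f|\le\phi\le2\sup|f|$ and $\|\phi\|_{L_{p,w}}\le2$. Moreover, $\phi\ge A^{-1}\cM f>0$, and $\cM\phi\le\sum_{j\ge0}A^{-j}\cM^{j+1}|f|\le A\phi$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{heat}
Let $\phi$ and $\psi$ be bounded positive functions with $\phi\psi\in L_1$, $\cM\phi\le A\phi$, and $\cM\psi\le A\psi$. If $|f|\le\phi$, then
\[
\int_0^\infty\int|\nabla P_tf|^2\,\frac{P_t\psi}{P_t\phi}\,dx\,dt\le N\int\phi\psi\,dx,
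\]
where $N=N(d,A)$.
\end{lemma}

\begin{proof}
Since $f=(\phi+f^+)-(\phi+f^-)$, it suffices to prove the inequality for functions $f$ with $\phi\le f\le2\phi$. Set
\[
F=P_tf,\qquad W=P_t\big[(\phi^2\psi)^{1/3}\big],\qquad V=\frac{W^3}{F}.
\]
We claim that
\begin{equation}\label{W}
N^{-1}(P_t\phi)^2\,P_t\psi\le W^3\le P_t\phi\cdot P_t(\phi\psi).
\end{equation}
The upper bound is H\"older's inequality for the product $\phi^{1/3}\cdot(\phi\psi)^{1/3}\cdot1$. For the lower bound, let $z\in B_{\sqrt t}(x)$. Then $|z-y|^2\le2|x-y|^2+2t$, so $h_t(x-y)\le Nh_{2t}(z-y)$ for all $y$. By \eqref{radial},
\[
P_t\phi(x)\le NP_{2t}\phi(z)\le N\phi(z),
\]
and the same holds for $\psi$. As $h_t$ has a fixed positive mass on $B_{\sqrt t}$, the lower bound follows by restricting the integral defining $W(t,x)$ to these $z$.

The functions $F$ and $W$ are smooth positive solutions of the heat equation for $t>0$. The chain rule gives
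\begin{align*}
(\Delta-\partial_t)V&=\frac{6W}{F}|\nabla W|^2-\frac{6W^2}{F^2}(\nabla W,\nabla F)+\frac{2W^3}{F^3}|\nabla F|^2\\
&=\frac{6W}{F}\Big|\nabla W-\frac{W}{2F}\nabla F\Big|^2+\frac{W^3}{2F^3}|\nabla F|^2.
\end{align*}
Since $P_t\phi\le F\le2P_t\phi$, we deduce from \eqref{W} that
\[
|\nabla F|^2\,\frac{P_t\psi}{P_t\phi}\le N(\Delta-\partial_t)V,\qquad\int V(t,x)\,dx\le\int\phi\psi\,dx.
\]
Fix $\zeta\in C_0^\infty(\bR^d)$ with $1_{B_1}\le\zeta\le1$. We multiply the first inequality by $\zeta(x/R)$, integrate by parts over $(\varepsilon,T)\times\bR^d$, and drop the nonpositive term at $t=T$. The second inequality then yields
\[
\int_\varepsilon^T\int_{B_R}|\nabla F|^2\,\frac{P_t\psi}{P_t\phi}\,dx\,dt\le N\big(1+TR^{-2}\big)\int\phi\psi\,dx.
\]
Now let $R\to\infty$, and afterwards $\varepsilon\to0$ and $T\to\infty$.
\end{proof}

\section{Non-local operators with \texorpdfstring{$a=a(y)$}{a=a(y)} and the heat kernel}\label{sec_kernel}

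For coefficients independent of $x$, all that we need is a pointwise bound on a Gaussian. Let
\[
\rho_t(z)=\frac{\alpha\,t^{\alpha/2}}{(\sqrt t+|z|)^{d+\alpha}}.
\]
This function is radial and nonincreasing, and $\|\rho_t\|_{L_1}\le N(d)$.

\begin{lemma}\label{kernel}
Let $b=b(y)$ be measurable with $|b|\le(2-\alpha)K$, and let $b$ satisfy Assumption \ref{ass} (iii) if $\alpha=1$. Then
\[
t^{\alpha/2}|\cL^bh_t(z)|\le N(d)\,\kappa_\alpha K\rho_t(z),\qquad t>0,\ z\in\bR^d.
\]
\end{lemma}

\begin{proof}
Put $R=(\sqrt t+|z|)/2$. Let $m=1$ if $\alpha<1$ and $m=2$ if $\alpha\ge1$. When $\alpha=1$, we replace $1_{B_1}$ by $1_{B_R}$ in the definition of $\nabla^\alpha_y$, which by (iii) does not change $\cL^bh_t(z)$.

For $j=0,1,2$ we have $|D^jh_t(x)|\le N(\sqrt t+|x|)^{-d-j}$, and hence $|D^jh_t|\le NR^{-d-j}$ on $B_R(z)$. Using Taylor's formula for $|y|<R$, we obtain
\[
|\nabla_y^\alpha h_t(z)|\le
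\begin{cases}
NR^{-d-m}|y|^m,&|y|<R,\\
h_t(z+y)+NR^{-d}+NR^{-d-1}|y|1_{\alpha>1},&|y|\ge R.
\end{cases}
\]
Since $\|h_t\|_{L_1}=1$, it follows that
\[
\int|\nabla_y^\alpha h_t(z)|\frac{dy}{|y|^{d+\alpha}}\le NR^{-d-\alpha}\left(\frac1{m-\alpha}+1+\frac1\alpha+\frac{1_{\alpha>1}}{\alpha-1}\right),
\]
where the last term is absent for $\alpha\le1$. The product of $2-\alpha$ and the expression in parentheses is at most $8\alpha\kappa_\alpha$, which gives the assertion.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

In this section $N=N(d,p,[w]_{A_p})$. After dividing $a$ by a constant, we have $K_1+[\omega]=1$. By Assumption \ref{ass} (i), we may then replace $\omega$ by $\min\{\omega,2\}$, so that
\begin{equation}\label{dini}
\int_0^\infty e^{-3t}\,\omega(\sqrt t)^2\,\frac{dt}t\le3.
\end{equation}
By density and duality, it suffices to prove that
\begin{equation}\label{dual}
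\left|\int g\,\cL^au\,dx\right|\le N\kappa_\alpha
\end{equation}
whenever $u\in\cS$, the function $f=(1-\Delta)^{\alpha/2}u\in\cS$ satisfies $\|f\|_{L_{p,w}}=1$, and $g$ is bounded and compactly supported with $\|g\|_{L_{p',w'}}=1$.

Let $\phi\ge|f|$ and $\psi\ge|g|$ be given by Lemma \ref{majorant} in $L_{p,w}$ and $L_{p',w'}$, respectively. H\"older's inequality gives $\int\phi\psi\,dx\le4$. By \eqref{radial}, we have $P_t\phi+\rho_t*\phi\le N\phi$. Applying $P_t$ to this inequality, we see that
\begin{equation}\label{avg}
P_{2t}\phi+\rho_t*P_t\phi\le NP_t\phi\le N\phi,
\end{equation}
and the same holds for $\psi$.

\medskip
\noindent{\em Representation of the pairing.}
Define
\[
\cK_t(x,z)=t^{\alpha/2}\int\nabla_y^\alpha h_t(z)\,a(x,y)\frac{dy}{|y|^{d+\alpha}}.
\]
Cutting the segment from $x$ to $x'$ into pieces of length at most $\sqrt t$, we find that
\[
|a(x',y)-a(x,y)|\le(2-\alpha)\,\omega(\sqrt t)\big(1+|x-x'|/\sqrt t\big).
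\]
Thus Lemma \ref{kernel}, with $b=a(x,\cdot)$ and with $b=a(x',\cdot)-a(x,\cdot)$, gives
\begin{align}
|\cK_t(x,z)|&\le N\kappa_\alpha\,\rho_t(z),\label{K1}\\
|\cK_t(x',z)-\cK_t(x,z)|&\le N\kappa_\alpha\,\omega(\sqrt t)\big(1+|x-x'|/\sqrt t\big)\rho_t(z).\label{K2}
\end{align}

The formula $\int_0^\infty t^{\alpha/2}e^{-3t\lambda}\,dt=\Gamma(1+\alpha/2)(3\lambda)^{-1-\alpha/2}$, with $\lambda=1+|\xi|^2$ the symbol of $1-\Delta$, shows that
\[
u=c_\alpha\int_0^\infty e^{-3t}\,t^{\alpha/2}\,h_t*(1-\Delta)P_{2t}f\,dt,\qquad c_\alpha=\frac{3^{1+\alpha/2}}{\Gamma(1+\alpha/2)}\le N.
\]
The functions $h_t*(1-\Delta)P_{2t}f$ and their derivatives up to order two are bounded uniformly in $t$. By Fubini's theorem, we may therefore move $\cL^a$ under the $t$-integral and then, for each $t$, let $\nabla_y^\alpha$ act on the factor $h_t$. The result is
\begin{equation}\label{rep}
\int g\,\cL^au\,dx=c_\alpha\int_0^\infty e^{-3t}(I_t+J_t)\,dt,
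\end{equation}
where
\begin{align*}
I_t&=\iint g(x)\,\cK_t(x,z)\,P_{2t}f(x-z)\,dx\,dz,\\
J_t&=-\iint g(x)\,\cK_t(x,z)\,\Delta P_{2t}f(x-z)\,dx\,dz.
\end{align*}

\medskip
\noindent{\em Estimate of $I_t$.}
By \eqref{K1} and \eqref{avg},
\begin{equation}\label{I}
|I_t|\le N\kappa_\alpha\int\psi\,(\rho_t*P_{2t}\phi)\,dx\le N\kappa_\alpha\int\phi\psi\,dx\le N\kappa_\alpha.
\end{equation}

\medskip
\noindent{\em Estimate of $J_t$.}
For fixed $z$, the symmetry of $P_t$ and an integration by parts in $x$ give
\[
J_t=\iint\Big(\nabla P_t\big[g\,\cK_t(\cdot,z)\big](x),\,\nabla P_tf(x-z)\Big)\,dx\,dz.
\]
The first factor equals
\[
\cK_t(x,z)\nabla P_tg(x)+\int\nabla h_t(x-x')\,g(x')\big(\cK_t(x',z)-\cK_t(x,z)\big)\,dx'.
\]
Note that $(1+|x|/\sqrt t)|\nabla h_t(x)|\le Nt^{-1/2}h_{2t}(x)$, and that $P_{2t}|g|\le NP_t\psi$ by \eqref{avg}. In view of \eqref{K1} and \eqref{K2}, this factor is thus bounded in absolute value by $N\kappa_\alpha\rho_t(z)G_t(x)$, where
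\[
G_t=|\nabla P_tg|+t^{-1/2}\omega(\sqrt t)P_t\psi.
\]
Consequently,
\[
|J_t|\le N\kappa_\alpha\iint\rho_t(x-x')\,G_t(x)\,|\nabla P_tf(x')|\,dx\,dx'.
\]
Here we insert Young's inequality in the form
\[
2G_t(x)|\nabla P_tf(x')|\le G_t(x)^2\,\frac{P_t\phi(x')}{P_t\psi(x)}+|\nabla P_tf(x')|^2\,\frac{P_t\psi(x)}{P_t\phi(x')}.
\]
We integrate the first term in $x'$ and the second in $x$. By \eqref{avg},
\begin{align*}
|J_t|&\le N\kappa_\alpha\int\left(G_t^2\,\frac{P_t\phi}{P_t\psi}+|\nabla P_tf|^2\,\frac{P_t\psi}{P_t\phi}\right)dx\\
&\le N\kappa_\alpha\int\left(|\nabla P_tg|^2\,\frac{P_t\phi}{P_t\psi}+|\nabla P_tf|^2\,\frac{P_t\psi}{P_t\phi}+\frac{\omega(\sqrt t)^2}{t}\,\phi\psi\right)dx.
\end{align*}
Now multiply by $e^{-3t}$ and integrate in $t$. The first two terms are controlled by Lemma \ref{heat}, with the roles of $\phi$ and $\psi$ exchanged for the first. The third is controlled by \eqref{dini}. Hence
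\[
\int_0^\infty e^{-3t}|J_t|\,dt\le N\kappa_\alpha\int\phi\psi\,dx\le N\kappa_\alpha.
\]
Together with \eqref{rep} and \eqref{I}, this yields \eqref{dual} and proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{AJ81}
K.~F. Andersen and R.~T. John,
\emph{Weighted inequalities for vector-valued maximal functions and singular integrals},
Studia Math. \textbf{69} (1980/81), 19--31.

\bibitem{BB07}
R.~Ba\~nuelos and K.~Bogdan,
\emph{L\'evy processes and Fourier multipliers},
J. Funct. Anal. \textbf{250} (2007), 197--213.

\bibitem{CKP26}
J.-H. Choi, J.~Kang, and D.~Park,
\emph{Stable-like operators related to Bernstein functions in weighted Lebesgue spaces: boundedness, regularity, embedding, and martingale problem},
arXiv:2611.29391, 2026.

\bibitem{CMP11}
D.~Cruz-Uribe, J.~M. Martell, and C.~P\'erez,
\emph{Weights, extrapolation and the theory of Rubio de Francia},
Birkh\"auser, Basel, 2011.

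\bibitem{DJK23}
H.~Dong, P.~Jung, and D.~Kim,
\emph{Boundedness of non-local operators with spatially dependent coefficients and $L_p$-estimates for non-local equations},
Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2111.04029.

\bibitem{DJK26}
H.~Dong, P.~Jung, and D.~Kim,
\emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients},
arXiv:2611.31039, 2026.

\bibitem{DK12}
H.~Dong and D.~Kim,
\emph{On $L_p$-estimates for a class of non-local elliptic equations},
J. Funct. Anal. \textbf{262} (2012), 1166--1199.

\bibitem{Kur80}
D.~S. Kurtz,
\emph{Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces},
Trans. Amer. Math. Soc. \textbf{259} (1980), 235--254.

\bibitem{MP14}
R.~Mikulevi\v{c}ius and H.~Pragarauskas,
\emph{On the Cauchy problem for integro-differential operators in Sobolev classes and the martingale problem},
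J. Differential Equations \textbf{256} (2014), 1581--1626.

\bibitem{Muc72}
B.~Muckenhoupt,
\emph{Weighted norm inequalities for the Hardy maximal function},
Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{PV02}
S.~Petermichl and A.~Volberg,
\emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular},
Duke Math. J. \textbf{112} (2002), 281--305.

\bibitem{RdF84}
J.~L. Rubio de Francia,
\emph{Factorization theory and $A_p$ weights},
Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{Ryu26}
J.~Ryu,
\emph{Sobolev regularity for nondivergence form nonlocal equations with irregular kernels},
arXiv:2611.20875, 2026.

\bibitem{Ste70}
E.~M. Stein,
\emph{Singular integrals and differentiability properties of functions},
Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}

\end{document}
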